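# Global solutions of the 2-D inhomogeneous Navier–Stokes equations with large density, infinite energy and polynomially small viscosity fluctuation

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

We consider, on $\mathbb R_+\times\mathbb R^2$,
$$
\begin{cases}
\partial_t\rho+u\cdot\nabla\rho=0,\qquad \partial_t\mu+u\cdot\nabla\mu=0,\qquad \operatorname{div}u=0,\\
\partial_t(\rho u)+\operatorname{div}(\rho u\otimes u)-\operatorname{div}(\mu Su)+\nabla P=0,\\
(\rho,\mu,\mathbb P(\rho u))|_{t=0}=(\rho_0,\mu_0,\mathbb Pm_0).
\end{cases}\tag{1}
$$
Here $Su=Du+Du^T$, $\mathbb P$ is the Leray projector, and $\mathbb Q=I-\mathbb P$. The system includes the case $\mu=\mu(\rho)$. We prescribe the momentum $m_0$, which is $\rho_0u_0$ whenever that product makes sense. The scaling-invariant Besov spaces are denoted by
$$Y_a=\dot B^{2/a}_{a,1}(\mathbb R^2),\qquad B_a=\dot B^{2/a-1}_{a,1}(\mathbb R^2),\qquad Y_\infty=\dot B^0_{\infty,1}(\mathbb R^2).$$

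### Known results

Let $a_0=1/\rho_0-1$.

- Huang, Paicu and Zhang [12, Theorem 1.1] proved global existence for $\mu=\mu(\rho)$, $1<q\le p<4$ and $\frac1q-\frac1p\le\frac12$, provided that
$$\|a_0\|_{Y_q}\exp\big(C\exp(C\|u_0\|_{B_p}^2)\big)\le c .$$
They obtained uniqueness when $\frac1p+\frac1q\ge1$.
- Abidi and Zhang [3] reduced the condition to $\|\rho_0-1\|_{Y_p}\exp\big(C(\|u_0\|_{B_p}+\|u_0\|_{2}^2)\big)\le c$, with uniqueness for $1<p<4$. They assume in addition that $u_0\in L^2$.
- Xu, Li and Zhai [18] proved local well-posedness for large data in $Y_p\times B_p$, $1<p<4$; see also Burtea [5]. They proved global existence when the viscosity is constant and $a_0\in Y_p\cap L^p$, with a bound $C\exp(C\exp(C\sqrt t))$.
- For constant viscosity and finite energy, critical velocities are treated in [1, 2, 6, 8, 11]. In particular, Hao, Shao, Wei and Zhang [11] allow any $u_0\in L^2$ and any density bounded above and away from zero.
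- Discontinuous viscosities with subcritical tangential regularity are treated in [10, 13, 14], for finite energy and under smallness conditions. Peng and Wang [16] construct more regular weak solutions under a universal bound on the viscosity contrast, without uniqueness.

### New results

Fix $\Lambda\ge1$. A *density* is a measurable function with values in $[\Lambda^{-1},\Lambda]$.

**Theorem 1.** Let $1\le p,q<\infty$ with $\frac1p+\frac2q>\frac12$. Fix $r\in(\max(p,2),\infty)$ with $\frac1r+\frac2q\ge\frac12$. There are $r_*(\Lambda)>2$ and $\epsilon_*(\Lambda,r)>0$ with the following property. Let $\rho_0$ be a density, and assume **one** of the following:

(a) $r\le r_*$;

(b) $\|\rho_0-\sigma\|_\infty\le\epsilon_*$ for some $L$-Lipschitz density $\sigma$ that is constant outside a set $\Omega$ of finite measure.

Let $m_0\in B_p$, $\mu_0-1\in Y_q$, and $M=2+\|m_0\|_{B_p}+\|\mu_0-1\|_{Y_q}$. If
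$$\|\mu_0-1\|_{\dot B^0_{\infty,1}}\le c\,M^{-2N},\tag{2}$$
then (1) has a global solution, unique in the class of Definition 8, and
$$\int_0^\infty\big(\|\nabla u\|_\infty+\|u\|_\infty^2\big)\,dt\le CM^N.\tag{3}$$
The exponent $N$ depends only on $p,q,r,\Lambda$. So do $c$ and $C$, except that in case (b) they also depend on $\Gamma=L|\Omega|^{1/2}$.

**Corollary 2.** Let $\mu=\mu(\rho)$ be smooth and positive, normalized by $\mu(1)=1$. Let $1<q\le p<4$ with $\frac1q-\frac1p\le\frac12$. There are $c,N'>0$ such that, if $\operatorname{div}u_0=0$ and
$$\|a_0\|_{Y_q}\,(1+\|u_0\|_{B_p})^{N'}\le c,$$
then (1) has a unique global solution with
$$\tfrac1\rho-1\in (C\cap\widetilde L^\infty)(\mathbb R_+;Y_q),\qquad u\in (C\cap\widetilde L^\infty)(\mathbb R_+;B_p),\qquad \nabla^2u,\nabla P\in L^1(\mathbb R_+;B_p).$$

Corollary 2 replaces the double exponential of [12] and the exponential of [3] by a polynomial, without assuming finite energy. Theorem 1 goes further in three ways.

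1. The density need not be small or regular. Case (a) allows every density, for all $p<r_*$, and this range includes data of infinite energy. Case (b) allows every continuous density with a limit at infinity.
2. The restriction $p<4$ is removed. Case (b) allows every $p<\infty$ when $q\le4$.
3. Only the viscosity fluctuation has to be small, and only in the weaker norm $\dot B^0_{\infty,1}$.

For constant viscosity, condition (2) is void. To my knowledge, the infinite-energy statements in items 1 and 2 and the polynomial bound (3) are new even then. We do not treat arbitrary viscosity contrast or discontinuous viscosity.

### Method

We compare $u$ with a small global solution $w$ and estimate $u-w$ in the energy space. A counting argument turns this estimate into (3). A renorming of the Besov algebra then shows that a flow with Lipschitz constant $e^R$ costs only a factor $R^2$ in the size of the viscosity.

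Several ingredients are borrowed:

- Lagrangian coordinates from [7], and the use of a variable-density Stokes semigroup from [17];
- Calderón's splitting as used in [9], and the $\dot H^{-1}$ comparison of densities familiar from uniqueness proofs such as [8];
- Schonbek's Fourier splitting, Vishik's composition estimate, Meyers' perturbation argument and Angenent's parameter trick;
- de Souza's atomic description of $B^s_{1,1}$, used here in the time variable.

## 2. Function spaces

By embedding we may assume $p\ge2$ and $q\ge4$ in Theorem 1. With $r_*$ from Lemma 4(i) below, put
$$k=\max(q,r),\qquad r_0=\min(r,r_*),\qquad \theta=\tfrac12-\tfrac1r,\qquad\theta_0=\tfrac12-\tfrac1{r_0}.$$
Unless stated otherwise, constants depend only on $p,q,r,\Lambda,\Gamma$. In particular, they do not depend on $M$, on the time interval, or on the parameters $R,\nu,A,\alpha_i$ introduced below.

### 2.1. A renormed algebra

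For $R\ge2k$ and $0<\nu\le1$, let $Y$ be the space $Y_k$ with the equivalent norm
$$\|f\|_Y=\nu\|f\|_{Y_k}+\inf_{f=f_1+f_2}\big(\|f_1\|_{Y_k}+R\|f_2\|_{Y_R}\big).$$
A *relabeling* is a measure-preserving $C^1$ diffeomorphism $\Psi$ with $D\Psi-I\in Y$. In dimension two, $\|D\Psi^{-1}\|_\infty=\|D\Psi\|_\infty$.

**Lemma 3.** We have $\|f\|_\infty\lesssim\|f\|_Y\le2\|f\|_{Y_k}$ and $\|fg\|_Y\lesssim\|f\|_Y\|g\|_Y$. Riesz transforms are uniformly bounded on $Y$, and so is composition with relabelings satisfying $\|D\Psi\|_\infty\le2$. If $\|D\Psi\|_\infty\le e^R$, then
$$\|f\circ\Psi\|_Y\lesssim \nu e^R\|f\|_{Y_k}+R^2\|f\|_{Y_R}.$$

*Proof.* The embeddings $Y_a\subset Y_{a'}$ for $a\le a'$ have absolute bounds, as do the Riesz transforms on $Y_a$.

For $a\in\{k,R\}$ we claim that $\|fg\|_{Y_R}\lesssim a\|f\|_{Y_a}\|g\|_{Y_R}$. The paraproducts have uniform bounds. For the remainder, use
$$2^{2j/R}\|\Delta_j(\Delta_lf\,\tilde\Delta_lg)\|_R\lesssim2^{2j(1/a+1/R)}\|\Delta_lf\|_a\|\tilde\Delta_lg\|_R,$$
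where $\tilde\Delta_l=\Delta_{l-1}+\Delta_l+\Delta_{l+1}$. Summing over $j\le l+3$ costs a factor $O(a)$, which proves the claim.

Now place $f_1g_1$ in $Y_k$ and the other three products in $Y_R$. For the term with weight $\nu$, use $\|fg\|_{Y_k}\lesssim\|f\|_\infty\|g\|_{Y_k}+\|g\|_\infty\|f\|_{Y_k}$. This proves the algebra property.

Vishik's estimate [4, Lemma 2.7] reads
$$\|\Delta_j((\Delta_lf)\circ\Psi)\|_a\lesssim\min\big(1,2^{-|j-l|}\|D\Psi\|_\infty\big)\|\Delta_lf\|_a.\tag{4}$$
The sum $\sum_n2^{2n/a}\min(1,2^{-|n|}\|D\Psi\|_\infty)$ is $O(\|D\Psi\|_\infty)$ for $a\ge4$. It is $O(R)$ when $a=R$ and $\|D\Psi\|_\infty\le e^R$. Both composition bounds follow. ∎

Suppose that $R\ge M$ and $\|\mu_0-1\|_{Y_\infty}\le\eta R^{-2}$ with $0<\eta\le1$. Take $\nu=\eta e^{-R}/M$. Since $\|f\|_{Y_R}\le\|f\|_{Y_q}^{q/R}\|f\|_{Y_\infty}^{1-q/R}$, we obtain
$$\|\mu_0\circ\Psi^{-1}-1\|_Y\lesssim\eta^{1/2}\qquad\text{whenever }\|D\Psi\|_\infty\le e^R.\tag{5}$$

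### 2.2. Base norms

For $A>0$, equip $L^{r_0}+L^r$ with
$$\|f\|_{(A)}=\inf_{f=f_1+f_2}\big(\|f_1\|_{r_0}+A^{1/r_0-1/r}\|f_2\|_r\big).$$
A *base norm* is a norm
$$\|f\|_Z=\alpha_1\|f\|_{(A)}+\alpha_2\|f\|_r+\alpha_3\|f\|_2,\qquad \alpha_1,\alpha_3\ge0,\quad\alpha_2>0,$$
of one of two kinds:

- *global*: $\alpha_2=1$, and we set $\vartheta=\theta$, $T_Z=\infty$;
- *local*: $\alpha_1=1$, and we set $\vartheta=\theta_0$, $T_Z=A$.

As a set, $Z$ is $L^r$ or $L^r\cap L^2$. Base norms are invariant under relabeling, and Mikhlin multipliers are uniformly bounded for them. Bernstein's inequality, with the frequencies split at $\tau^{-1/2}$, gives
$$\|f\|_Y\lesssim\tau^{\vartheta-1/2}\|f\|_Z+\tau^\vartheta\|\nabla f\|_Z,\qquad0<\tau\le T_Z.\tag{6}$$

### 2.3. Atomic spaces in time

Functions on $(0,T)$ are extended by zero to $t<0$. Let $W$ be a Banach space and $0<\beta\le1$. Define $\mathcal A^\beta W$ as the Banach space of sums $f=\sum_n1_{I_n}x_n$, with bounded intervals $I_n\subset(0,T)$, normed by $\inf\sum|I_n|^\beta\|x_n\|_W$. Then $\mathcal A^1W=L^1W$. The next two properties follow by checking them on atoms.

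**(A1)** $\mathcal A^\beta$ embeds in $L^{1/\beta}$ and in $L^1(t^{\beta-1}dt)$. Products map $\mathcal A^\beta\times\mathcal A^{\beta'}$ to $\mathcal A^{\beta+\beta'}$ when $\beta+\beta'\le1$. If $T<\infty$, the spaces increase with $\beta$.

**(A2)** Multiplication by $1_I$ has norm at most one, and $\|1_If\|\to0$ uniformly as $|I|\to0$. Time translations and dilations are strongly continuous.

**(A3)** If $b(t)=\int_0^tb'$, then $bf=\int1_{t>t'}b'(t')f\,dt'$. Hence multiplication by $b$ on $\mathcal A^\beta Z$ or $\mathcal A^\beta Y$ has norm $\lesssim\|b'\|_{L^1Y}$.

**(A4)** The identity $1_{(a,b)}\phi=1_{(a,b)}\phi(b)-\int_a^b1_{(a,t)}\phi'(t)\,dt$ gives
$$\|1_{(a,b)}\phi\|_{\mathcal A^\beta}\le(b-a)^\beta\|\phi(b)\|+\int_a^b(t-a)^\beta\|\phi'(t)\|\,dt .$$

**(A5)** Suppose that $\|\phi^{(n)}(t)\|\le t^{\omega-n}$ on $(0,T)$ for $n=0,1,2$, and that $0<\beta+\omega<1$. Then
$$\|\phi(\cdot-a)-\phi(\cdot-a-h)\|_{\mathcal A^\beta}\lesssim h^{\beta+\omega}.$$
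To see this, apply (A4) to each term separately for $t<a+2h$. For $t>a+2h$, apply it to the difference, whose derivative is $O(h(t-a)^{\omega-2})$.

## 3. Resolvent estimates

Call a density $\rho$ *$(Z,K)$-admissible* if, for $\operatorname{Re}\lambda>0$ and $f\in Z$, the problem
$$\lambda\mathbb P(\rho z)-\Delta z=\mathbb Pf,\qquad\operatorname{div}z=0$$
has a unique solution $z=\mathcal R_\rho(\lambda)f\in Z$, and $|\lambda|\|z\|_Z\le K\|f\|_Z$.

We have $z=(\lambda-\Delta)^{-1}\mathbb P(f+\lambda(1-\rho)z)$. By Sobolev embedding, $z,f\in L^2+L^r$ therefore implies $z\in L^r$. In particular, for an $L^r$-admissible density, solutions obtained in different spaces $L^a$, $2\le a\le r$, agree.

**Lemma 4.**

(i) There is $r_*(\Lambda)>2$ such that every density is $(L^a,C)$-admissible for $2\le a\le r_*$.

(ii) Let $\rho'$ be $(L^r,K')$-admissible, and suppose $|\{|\rho-\rho'|>1/(2K')\}|\le A$. Then $\rho$ is admissible for $\|\cdot\|_{(A)}$, with constant $C(K',\Lambda)$.

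(iii) If $\epsilon_*(\Lambda,r)$ is small and $\rho$ satisfies (b), then $\rho$ is admissible for $\|\cdot\|_{(|\Omega|)}$, and
$$|\lambda|\|z\|_r\le C\|f\|_r+CL|\Omega|^{\frac12+\frac1r-\frac1{r_0}}\|f\|_{(|\Omega|)}\le C(1+L|\Omega|^{1/2})\|f\|_r.\tag{7}$$
The constants in (iii) depend only on $\Lambda$ and $r$.

*Proof.* (i) Write $\rho=\Lambda(1-b)$ with $0\le b\le1-\Lambda^{-2}$. The equation becomes $z=(\lambda\Lambda-\Delta)^{-1}\mathbb P(f+\lambda\Lambda bz)$. The operator $\lambda\Lambda(\lambda\Lambda-\Delta)^{-1}\mathbb P$ has norm at most $1$ on $L^2$ and at most $C$ on $L^4$. By Riesz–Thorin, the Neumann series converges in $L^a$ for $a$ close to $2$.

(ii) Let $\rho''=\rho'$ on the exceptional set and $\rho''=\rho$ elsewhere. A Neumann series shows that $\rho''$ is $(L^r,2K')$-admissible.

For $f\in L^{r_0}$, use (i). For $f\in L^r$, take $z=z_1+z_2$ with
$$z_1=\mathcal R_{\rho''}f\in L^r,\qquad z_2=\lambda\mathcal R_\rho((\rho''-\rho)z_1)\in L^{r_0}.$$
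The bound follows from $\|(\rho''-\rho)z_1\|_{r_0}\le\Lambda A^{1/r_0-1/r}\|z_1\|_r$.

For uniqueness, a solution with $f=0$ lies in $L^r$. It equals $\lambda\mathcal R_{\rho''}((\rho''-\rho)z)$, so it lies in $L^{r_0}$ and vanishes by (i).

(iii) Apply (ii) with $\rho'$ equal to the constant value of $\sigma$ outside $\Omega$. For $f\in L^r$, the solution belongs to $W^{2,r}$ and satisfies
$$\lambda\rho z-\Delta z=\mathbb Pf+\lambda\mathbb Q((\rho-\sigma)z)+\lambda\nabla\Delta^{-1}(\nabla\sigma\cdot z).$$
Test each component with $|z_i|^{r-2}\bar z_i$. The contribution of $-\Delta$ lies in a fixed sector of half-angle less than $\pi/2$. Hence $|\lambda|\|z\|_r$ is bounded by $C$ times the $L^r$ norm of the right side.

The second term is absorbed if $\epsilon_*$ is small. For the third, the Hardy–Littlewood–Sobolev inequality gives
$$\|\nabla\Delta^{-1}(\nabla\sigma\cdot z)\|_r\lesssim\|\nabla\sigma\cdot z\|_{2r/(r+2)}\le L|\Omega|^{\frac12+\frac1r-\frac1{r_0}}\|z\|_{(|\Omega|)}.\qquad∎$$

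**Lemma 5.** There are constants $K$ and $C_0\ge6$ such that the following holds for every $\alpha_3\ge0$. Let $\rho=\rho_0\circ\Psi^{-1}$, where $\Psi$ is a relabeling with $\|D\Psi\|_\infty\le e^R$.

(i) $\rho_0$ is $K$-admissible for the global norms with $\alpha_1=0$.

(ii) $\rho$ is $K$-admissible for a global norm that may depend on $R$ but not on $\Psi$.

(iii) Suppose $\|\Psi-\mathrm{id}\|_r\le Ut^{1/2+1/r}$, $U\ge1$ and $A\ge C_0U^2t$. Then $\rho$ is $K$-admissible for the local norms with this $A$ and all sufficiently small $\alpha_2$.

*Proof.* The $L^2$ part of the norm, and all of case (a), follow from Lemma 4(i). Consider case (b).

Statement (i) is (7). The density $\rho$ satisfies (b) with $\sigma\circ\Psi^{-1}$, which has Lipschitz constant $Le^R$ and the same $|\Omega|$. Thus (7) gives (ii), with $A=|\Omega|$ and $\alpha_1$ large.

For (iii), let $\rho'$ be $\sigma+(\rho_0-\sigma)\circ\Psi^{-1}$, truncated to $[\Lambda^{-1},\Lambda]$. By (7), it is $(L^r,K')$-admissible with $K'=C(1+\Gamma)$. Also $|\rho-\rho'|\le|\sigma\circ\Psi^{-1}-\sigma|$. The measure $\mathfrak a$ of $\{|\rho-\rho'|>1/(2K')\}$ therefore satisfies
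$$\mathfrak a\le2|\Omega|,\qquad \mathfrak a^{1/r}\le2K'LUt^{1/2+1/r}.$$
It follows that $\mathfrak a^{1/2+1/r}\lesssim Ut^{1/2+1/r}$, so $\mathfrak a\le C_0U^2t$. Lemma 4(ii) now controls the norm $\|\cdot\|_{(A)}$. For small $\alpha_2$, (7) controls the remaining part, since all the norms $\|\cdot\|_{(A)}$ are equivalent. ∎

## 4. The Lagrangian system

Fix a base norm and $T\le T_Z$. Define
$$\mathcal G=\mathcal A^{\vartheta+1/2}Z\cap L^1Y,\qquad \mathcal U=\{z\in\mathcal A^\vartheta Z\cap\mathcal A^{1/2}Y:\ Dz\in\mathcal G\},$$
$$\mathcal F=\{\partial_tf+\operatorname{div}G:\ f\in\mathcal A^\vartheta Z,\ G\in\mathcal G\},\qquad\mathcal D=\operatorname{div}\mathcal U,\qquad\mathcal X=\mathcal U\times\mathbb Q\mathcal F .$$
Elements of $\mathcal F$ are distributions on $(-\infty,T)\times\mathbb R^2$, and $\mathcal F$ carries the quotient norm. The norm of $g\in\mathcal D$ is $\|\nabla\Delta^{-1}g\|_{\mathcal U}$. Each $\pi\in\mathbb Q\mathcal F$ can be written, with comparable norms, as
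$$\pi=\nabla P_0+\partial_t\nabla P_1,\qquad P_0\in\mathcal G,\quad\nabla P_1\in\mathcal A^\vartheta Z.$$

Initial data are treated as impulses $\delta_0(t)m$. If $m$ has spectrum in $|\xi|\sim2^j$, then
$$\delta_0m=\partial_t(1_{t>0}e^{-4^jt}m)+\operatorname{div}(1_{t>0}4^je^{-4^jt}D\Delta^{-1}m).$$
For global norms, (A4) then gives
$$\|\delta_0m\|_{\mathcal F}\lesssim4^{-j\theta}\|m\|_Z.\tag{8}$$
In particular, $\delta_0B_r\subset\mathcal F$ when $Z=L^r$.

**Proposition 6.** If $\rho$ is $(Z,K)$-admissible, then
$$\mathcal L(z,\pi)=\big(\partial_t(\rho z)-\operatorname{div}Sz+\pi,\ \operatorname{div}z\big)$$
is an isomorphism from $\mathcal X$ onto $\mathcal F\times\mathcal D$, with uniform bounds.

*Proof.* Subtract from $z$ the gradient field with the prescribed divergence, and apply $\mathbb P$. It remains to solve uniquely in $\mathcal U$
$$\partial_t\mathbb P(\rho z)-\Delta z=\mathbb P(\partial_tf+\operatorname{div}G),\qquad \operatorname{div}z=0.$$
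The equation then determines $\pi$.

By a Neumann series, $\mathcal R=\mathcal R_\rho$ extends holomorphically to a fixed sector of half-angle greater than $\pi/2$, with norm $\lesssim|\lambda|^{-1}$. Let $\mathcal R_1=(\lambda-\Delta)^{-1}\mathbb P$. The identities
$$\mathcal R=\mathcal R_1-\lambda\mathcal R_1(\rho-1)\mathcal R=\mathcal R_1-\lambda\mathcal R(\rho-1)\mathcal R_1$$
give $\|D^i\mathcal R\operatorname{div}^j\|_{Z\to Z}\lesssim|\lambda|^{(i+j)/2-1}$ for $i,j\in\{0,1\}$. Integrating along the usual sectorial contour, define for $t>0$
$$E_j(t)=\frac1{2\pi \mathrm i}\int e^{\lambda t}\lambda^{-j}\mathcal R(\lambda)\operatorname{div}^j\,d\lambda .$$
Then $\|\partial_t^nD^iE_j(t)\|_{Z\to Z}\lesssim t^{(j-i)/2-n}$. An atom $1_{(a,a+h)}x$ of $f$ (for $j=0$) or of $G$ (for $j=1$) produces the solution $E_j(t-a)x-E_j(t-a-h)x$.

Let $\mathcal T=D(-\Delta)^{-1}\mathbb P\operatorname{div}$ and $H_j=DE_j-j\mathcal T$. For $t>0$, the equation gives $DH_j=D^2\Delta^{-1}\mathbb P\rho E_j'$. Thus
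$$\|\partial_t^nD^iH_j\|_{Z\to Z}\lesssim t^{(j-1-i)/2-n},\qquad i=0,1.$$
Using (6) with $\tau=t$, we see that (A5) applies, with $\beta+\omega=\vartheta+j/2$, in each of the following cases:

| function | $E_jx$ | $DE_jx$ | $E_jx$ | $H_jx$ |
|---|---|---|---|---|
| space | $Z$ | $Z$ | $Y$ | $Y$ |
| $\beta$ | $\vartheta$ | $\vartheta+\frac12$ | $\frac12$ | $1$ |

Summing over atoms bounds $z$ in $\mathcal A^\vartheta Z\cap\mathcal A^{1/2}Y$, $Dz$ in $\mathcal A^{\vartheta+1/2}Z$, and $Dz-\mathcal TG$ in $L^1Y$. Since $\mathcal T$ is bounded on $Y$, we get $z\in\mathcal U$ with the required bound.

For uniqueness we may take $T<\infty$. If $z$ solves the homogeneous problem and $\zeta=\int_0^tz$, then
$$\int_0^Te^{-\lambda t}\zeta\,dt=-e^{-\lambda T}\mathcal R(\lambda)(\rho\zeta(T))=O(e^{-\lambda T})\qquad(\lambda\to+\infty).$$
A continuous function with this property vanishes on $[0,T]$ [15, Chapter 4, Lemma 1.1]. ∎

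For $(z,\pi)\in\mathcal X$, put $X=\mathrm{id}+\int_0^tz$ and $J=\operatorname{cof}DX=I+\int_0^t\operatorname{cof}Dz$. The Lagrangian form of (1) is given by the map
$$\mathcal P_{\rho,\mu}(z,\pi)=\Big(\partial_t(\rho z)-\operatorname{div}\big(\mu(DzJ^T+JDz^T)J\big)+J\pi,\ \ J:Dz\Big),$$
where $\rho,\mu$ do not depend on time and
$$J\pi:=\partial_t(J\nabla P_1)+\operatorname{div}(P_0J+z^\perp\otimes\nabla^\perp P_1).$$
For smooth $z$ this is the ordinary product, because $\operatorname{div}J=0$ and
$$\operatorname{div}(z^\perp\otimes\nabla^\perp P_1)=-(\operatorname{cof}Dz)\nabla P_1.\tag{9}$$
Mollifying $z$ shows that $J\pi$ does not depend on the choice of $P_0,P_1$.

**Proposition 7.** There is $\epsilon_0>0$ with the following property. Let $\rho$ be $(Z,K)$-admissible and $\|\mu-1\|_Y\le\epsilon_0$. Then $\mathcal P_{\rho,\mu}:\mathcal X\to\mathcal F\times\mathcal D$ is a continuous polynomial map. On a ball of fixed radius about $0$, it is injective and its derivative is uniformly invertible. If $\|\Phi\|_{\mathcal F}\le\epsilon_0$, the equation $\mathcal P_{\rho,\mu}(z,\pi)=(\Phi,0)$ has a solution in this ball, with $\|(z,\pi)\|_{\mathcal X}\lesssim\|\Phi\|_{\mathcal F}$.

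*Proof.* The linear part of $\mathcal P-\mathcal L$ has norm $\lesssim\|\mu-1\|_Y$. By Proposition 6 and the contraction principle, it suffices to bound the quadratic and cubic parts as multilinear maps.

All terms containing $J-I$ are bounded by (A3). For the second component we also use $(J-I):Dz=\operatorname{div}((J-I)^Tz)$.

The remaining term is $\operatorname{div}H$, where $H=D\Delta^{-1}\operatorname{div}(z^\perp\otimes\nabla^\perp P_1)$. By (A1), $H$ is bounded in $\mathcal A^{\vartheta+1/2}Z$. At each time we have, using (9) for the second bound,
$$\|H\|_Z\lesssim\|z\|_\infty\|\nabla P_1\|_Z,\qquad\|\nabla H\|_Z\lesssim\|Dz\|_\infty\|\nabla P_1\|_Z.$$
Optimizing (6) over $\tau\le T$ gives
$$\|H\|_Y\lesssim\big(\|z\|_\infty^{2\vartheta}\|Dz\|_\infty^{1-2\vartheta}+T^{\vartheta-1/2}\|z\|_\infty\big)\|\nabla P_1\|_Z .$$
Now $z\in L^2L^\infty$, $Dz\in L^1L^\infty$ and $\nabla P_1\in L^{1/\vartheta}Z$. Hölder's inequality therefore bounds $H$ in $L^1Y$, uniformly in $T$. ∎

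**Definition 8.** A *solution* of (1) on $(0,T)$ is a pair $(z,\pi)\in\mathcal X$, with $Z=L^r$ and $\vartheta=\theta$, such that
$$\mathcal P_{\rho_0,\mu_0}(z,\pi)=(\delta_0m_0,0).$$
A global solution is a solution on every bounded interval $(0,T)$.

This class does not depend on the equivalent norms chosen on $L^r$ and $Y_k$. Section 8 shows that it contains the solutions considered in [12, 18]. We shall also use the subclass with $Z=L^r\cap L^2$.

**Return to Eulerian variables.** The constraint $J:Dz=0$ gives $\det DX=1$. By Hadamard's inverse function theorem, $X(t)$ is a relabeling. Put $(\rho,\mu,u)=(\rho_0,\mu_0,z)\circ X^{-1}$. Then
$$\|DX(t)\|_\infty\le e^{V(t)},\qquad V(t)=\int_0^t\|Du\|_\infty .$$
The first component of $\mathcal P$ is $\partial_t\mathsf n-\operatorname{div}\Sigma$, where
$$\mathsf n=\rho_0z+J\nabla P_1,\qquad\Sigma=\mu_0(DzJ^T+JDz^T)J-P_0J-z^\perp\otimes\nabla^\perp P_1 .$$
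Test it with $\varphi\circ X$, where $\varphi$ is a solenoidal test field. The pressure terms vanish because $J^T(\varphi\circ X)$ is solenoidal. This yields the weak form of (1).

For time-independent $\varphi$ we have $\int\rho u\cdot\varphi=\int\mathsf n\cdot(\varphi\circ X)$. This tends to $\langle m_0,\varphi\rangle$ as $t\to0$, because $\mathsf n(t)=m_0+\operatorname{div}\int_0^t\Sigma\to m_0$ in $W^{-1,r}$. So the initial condition holds.

## 5. Uniqueness and continuation of large solutions

From now on, $\eta$ is fixed so small that the left side of (5) is at most $\epsilon_0$, and $\mu_0\ge\frac12$. This section applies both to $Z=L^r$ and to $Z=L^r\cap L^2$. We begin with three structural facts.

**Changing the initial time.** Fix $t_1$ and $\Psi=X(t_1)$. For $t>t_1$, write $(z,P_0,P_1)=(z^1,P_0^1,P_1^1)\circ\Psi$. Form $J^1,\mathsf n^1,\Sigma^1$ from these functions, with initial time $t_1$ and coefficients $\rho(t_1),\mu(t_1)$. The chain rule gives
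$$\mathsf n=\mathsf n^1\circ\Psi,\qquad\Sigma=(\Sigma^1\circ\Psi)\operatorname{cof}D\Psi,\qquad J:Dz=(J^1:Dz^1)\circ\Psi.\tag{10}$$
By Piola's identity, $\operatorname{div}\Sigma=(\operatorname{div}\Sigma^1)\circ\Psi$. By (4) and the algebra property, these changes of variables are isomorphisms of $\mathcal X$, $\mathcal F$ and $\mathcal D$. For a given solution on a bounded interval, their norms are bounded uniformly in $t_1$.

**Gluing.** Let $t_1$ be a Lebesgue point of $z$ and $\nabla P_1$. Suppose $(z^1,\pi^1)$ is any solution starting at time $t_1$ from $\rho(t_1),\mu(t_1),\rho u(t_1)$. Continue $(z,P_0,P_1)$ after $t_1$ by
$$\big(z^1\circ\Psi,\ P^1_0\circ\Psi,\ P_1^1\circ\Psi+P_1(t_1)\big).$$
The result is a solution. Indeed, the part before $t_1$ produces the impulse $-\delta_{t_1}\mathsf n(t_1)$, and by (10) the part after $t_1$ produces the opposite impulse.

**Supports.** If $\partial_tf+\operatorname{div}G\in\mathcal F$ vanishes for $t<t_1$, it has a representation supported in $t\ge t_1$ with comparable norm. Indeed, $(f,G)1_{t<t_1}$ represents an impulse at $t_1$. The reflected pair $(-f,G)(2t_1-t)1_{t>t_1}$ represents the same impulse. Consequently, the elements of $\mathcal X$ or $\mathcal F\times\mathcal D$ that vanish before $t_1$ form the corresponding space on $(t_1,T)$.

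**Proposition 9.** Let $(z,\pi)$ be a solution on $(0,T)$, with $T<\infty$ and $V(T)\le R$.

(i) It is the only solution on $(0,T)$ with its data.

(ii) Forces close to $\delta_0m_0$ in $\mathcal F$ have solutions on $(0,T)$ that are close to $(z,\pi)$ in $\mathcal X$.

(iii) $z$ and $Dz$ belong to $C^\infty((0,T);Z\cap Y)$.

*Proof.* By (5) and Lemma 5(ii), Proposition 7 applies to all the pairs $\rho(t),\mu(t)$, with one global norm.

Restrict $z,P_0,\nabla P_1$ to an interval $(t_1,t_2)$ and relabel by $X(t_1)$. By (A2), the resulting element $(z^1,\pi^1)$ tends to zero uniformly as $t_2-t_1\to0$. For perturbations vanishing before $t_1$, (10) identifies the increments of $\mathcal P_{\rho_0,\mu_0}$ at $(z,\pi)$ with those of $\mathcal P_{\rho(t_1),\mu(t_1)}$ at $(z^1,\pi^1)$.

Suppose a second solution agrees with $(z,\pi)$ before $t_1$. The difference on $(t_1,t_2)$ is small when $t_2$ is close to $t_1$. The injectivity in Proposition 7 shows that it vanishes there. This proves (i).

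For a sufficiently fine partition of $(0,T)$, the same identification shows that $D\mathcal P(z,\pi)$ is invertible on each subinterval. The map is causal, and restriction to a shorter time interval is surjective on our spaces. Solving successively on the subintervals shows that $D\mathcal P(z,\pi)$ is invertible on $(0,T)$. The inverse function theorem gives (ii).

Finally, $(\kappa z(\kappa t),\kappa^2\pi(\kappa t))$ solves the problem with viscosity $\kappa\mu_0$ and force $\kappa\delta_0m_0$. On $(0,T')$, with $T'<T$, it depends continuously on $\kappa$ near $1$. By the implicit function theorem, the dependence is smooth. Hence $(t\partial_t)^nz\in\mathcal U$ on $(0,T')$ for all $n$, which gives (iii). ∎

Let $T^*$ be the supremum of the times $T$ for which a solution with $V(T)\le R$ exists on $(0,T)$. If $\delta_0m_0\in\mathcal F$, then $T^*>0$ by (A2) and Proposition 7. Write
$$\mathsf V(I)=\int_I\big(\|Du\|_Y+\|u\|_\infty^2\big)\,dt.$$
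For $U\ge1$ and integers $j$ with $2^{j+1}<T^*$, set
$$I_j=(2^j,2^{j+2})\cap(0,T^*),\qquad A_j=C_0U^22^{j+2},\qquad h_j=\Big(\int_{I_j}\|u\|_{(A_j)}^{1/\theta_0}dt\Big)^{\theta_0}.$$

**Lemma 10 (counting).** Suppose $\|u\|_{L^{1/\theta}(0,T^*;L^r)}\le U$ and $h_j<\infty$. Then the solution extends beyond $\sup I_j$, and
$$\mathsf V\big(I_j\cap\{t>2^{j+1}\}\big)\lesssim h_j+h_j^{1/\theta_0}.$$

*Proof.* Let $\phi(t)=\|u(t)\|_{(A_j)}^{1/\theta_0}$ and $\Theta=\int_{I_j}\phi$. Since $\|X(t)-\mathrm{id}\|_r\le Ut^{1/2+1/r}$, Lemma 5(iii) applies at every $t\in I_j$.

At almost every such $t$, we restart with a local norm with $A=A_j$. We choose $\alpha_2,\alpha_3$ so small that $\|u(t)\|_Z\le2\|u(t)\|_{(A_j)}$. On an interval of length $\tau$, the force is $\partial_t(1_{(0,\tau)}\rho u(t))$, whose norm is $\lesssim(\tau\phi(t))^{\theta_0}$.

By (A1), the solution given by Proposition 7 also belongs to the class with $\vartheta=\theta$. It can therefore be glued, and by uniqueness it agrees with $u$ before $T^*$. Thus there is a constant $c_1\in(0,1)$ such that, for almost every $t\in I_j$:

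> If $\tau\le A_j$ and $\tau\phi(t)\le c_1$, then the solution extends to $t+\tau$, with $\mathsf V((t,t+\tau))\lesssim(\tau\phi(t))^{\theta_0}$ and $\int_t^{t+\tau}\phi\le1$.

All times below are chosen in this set of full measure. Choose $t_0\in(2^j,2^{j+1})$ with $\phi(t_0)\le2^{-j}\Theta$. If $\Theta\le c_1/4$, a single step with $\tau=2^{j+2}$ proves the lemma.

Otherwise let $\tau_0=c_12^j/\Theta$. As long as $t_n+\tau_n\le\sup I_j$, take one of the following steps.

- *Doubling.* If some $t\in(t_n,t_n+\tau_n/2)$ has $\phi(t)\le c_1/(2\tau_n)$, put $t_{n+1}=t$ and $\tau_{n+1}=2\tau_n$.
- *Shrinking.* Otherwise $\int_{t_n}^{t_n+\tau_n/2}\phi\ge c_1/4$. Choose $t_{n+1}\in(t_n+\tau_n/2,t_n+\tau_n)$ with $\phi(t_{n+1})\le2/\tau_n$, and put $\tau_{n+1}=c_1\tau_n/2$.

At every stage, $\tau_n\phi(t_n)\le c_1$ and $\tau_n\le6\cdot2^j\le A_j$.

The intervals $(t_n,t_n+\tau_n/2)$ of the shrinking steps are disjoint. So the number $n_s$ of these steps is at most $4\Theta/c_1$. The number $n_d$ of doubling steps satisfies $2^{n_d}(c_1/2)^{n_s}\tau_0\le6\cdot2^j$, whence $n_d\lesssim\Theta$.

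The procedure therefore stops after $O(\Theta)$ steps, with $t_n+\tau_n>\sup I_j$. Each step contributes $O(1)$ to $\mathsf V$. ∎

## 6. Polynomial a priori bounds

Let $\mathcal S_0$ be the set of Schwartz fields whose spectrum is compact and avoids $0$.

**Proposition 11.** Let $m_0\in\mathcal S_0$ with $\|m_0\|_{B_p}\le M$. Let $u$ be the solution on $(0,T^*)$ in the class $Z=L^r\cap L^2$. There is a number $U=CM^{N_0}$, with $N_0=N_0(p,r)$, such that
$$\|u\|_{L^{1/\theta}(0,T^*;L^r)}\le U,\qquad\sum_jh_j\lesssim U^3.\tag{11}$$

*Proof.* Call a positive function $s$ an *envelope* if $|ts'|\le s$ and $[s]:=\int_0^\infty s\,dt/t<\infty$. An envelope satisfies $s(t)\le\int_0^ts\,dt'/t'$. Hence $\sup s\le[s]$ and $s(0+)=0$.

If $\psi\ge0$ belongs to $L^1(dt/t)$, then $\int_t^{2t}\psi\,dt'/t'$ is bounded by an envelope of comparable mass. One may take $2\int\min(t/t',t'/t)\psi(t')\,dt'/t'$.

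**Step 1: a small comparison solution.** Let $c_j=2^{j(2/p-1)}\|\Delta_jm_0\|_p$ and $0<\gamma\le1$. Split $\Delta_jm_0$ according to whether or not $|\Delta_jm_0|\le\gamma c_j2^j$, and apply $\tilde\Delta_j$ to both parts. This gives $\Delta_jm_0=m_j^\flat+m_j^\sharp$, with
$$\|m^\flat_j\|_r\lesssim\gamma^{1-p/r}c_j4^{j\theta},\qquad\|m_j^\sharp\|_r\lesssim c_j4^{j\theta},\qquad\|m_j^\sharp\|_a\lesssim\gamma^{1-p/a}c_j2^{j(1-2/a)}\quad(1\le a\le2).$$
Let $\tau_j=\gamma4^{-j}$. Take a smooth $\chi$ equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Define, by finite sums,
$$g=-\sum_j\tau_j^{-1}\chi'(t/\tau_j)m_j^\sharp,$$
$$\tilde\Phi=\delta_0m_0-g=\delta_0\sum_jm_j^\flat+\partial_t\sum_j1_{t>0}\chi(t/\tau_j)m_j^\sharp .$$
Thus the force $-g$ removes the large part of each block shortly before its natural time scale $4^{-j}$.

Use the global norm with $\alpha_1=0$ and $\alpha_3>0$ sufficiently small, depending on the blocks. By (8) and (A4),
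$$\|\tilde\Phi\|_{\mathcal F}\lesssim(\gamma^{1-p/r}+\gamma^\theta)M\qquad\text{on }(0,\infty).$$
The map $\kappa\mapsto\kappa^2\tilde\Phi(\kappa t)$ is smooth into $\mathcal F$. Its first two derivatives at $\kappa=1$ obey the same bound.

Choose $\gamma=cM^{-N_1}$, with $N_1=1/\min(1-p/r,\theta)$, so that this bound is a small constant. Proposition 7 and Lemma 5(i) give a global solution $\tilde z$ with force $\tilde\Phi$. Differentiating its equation in $\kappa$, as in Proposition 9, shows that $(t\partial_t)^n\tilde z$ is small in $\mathcal U$ for $n\le2$.

Let $\tilde X,\tilde\rho,\tilde\mu,w$ be the corresponding flow and Eulerian fields. Put $\dot w=\partial_tw+w\cdot\nabla w=\partial_t\tilde z\circ\tilde X^{-1}$. By (A1) and the fundamental theorem of calculus, there is an envelope $\varepsilon$ such that
$$t^\theta\|w\|_r+t^{3/2}\|\dot w\|_\infty+t^{1-1/a}\big(\|\nabla w\|_a+t\|\nabla\dot w\|_a\big)\le\varepsilon(t),\qquad r\le a\le\infty .\tag{12}$$
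By the choice of $c$, we can make $[\varepsilon]$ smaller than any prescribed constant.

Define $b$ by $\frac1b=\frac12+\frac1r$. The bounds on $m_j^\sharp$ give an envelope $s_0$ with
$$t\|g\|_2+t^{1-1/r}\|g\|_b\le s_0(t),\qquad[s_0]\lesssim\gamma^{-p}M.$$

**Step 2: the difference.** Let $v=u-w$. By uniqueness, $v=0$ near $t=0$. Fix $T<T^*$, and put $e=\|\sqrt\rho\,v\|_2$ and $\bar e=\sup_{(0,T)}e$.

Locally in $t>0$, Proposition 9(iii) and Step 1 bound $u,w$ in $H^1\cap W^{1,\infty}$ and their time derivatives in $L^2$. So $\bar e<\infty$, and the energy computations below are justified. We have
$$\rho(\partial_t+u\cdot\nabla)v-\operatorname{div}(\mu Sv)+\nabla Q=g\circ\tilde X^{-1}-\rho\,v\cdot\nabla w-(\rho-\tilde\rho)\dot w+\operatorname{div}((\mu-\tilde\mu)Sw).\tag{13}$$

For $\varphi\in C^1$, let $\varphi_{t'}=\varphi\circ\tilde X(t)\circ\tilde X(t')^{-1}$. Then
$$\varphi\circ X(t)-\varphi\circ\tilde X(t)=\int_0^t(v\cdot\nabla\varphi_{t'})\circ X(t')\,dt'.$$
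The flow $\tilde X$ is uniformly bi-Lipschitz, so
$$\|\varphi\circ X(t)-\varphi\circ\tilde X(t)\|_{2a/(a+2)}\lesssim t\bar e\,\|\nabla\varphi\|_a,\qquad a\ge2.\tag{14}$$
Taking $a=2$ and using duality gives $\rho-\tilde\rho=\operatorname{div}d$ with $\|d\|_2\lesssim t\bar e$.

Next apply (14) with $a=q$ to $\varphi=\Delta_j(\mu_0-1)\circ\tilde X(t)^{-1}$. Interpolate with the trivial $L^q$ bound, giving (14) the weight $2/q$. The resulting $L^{q/2}$ bound is $C(2^jt\bar e)^{2/q}\|\Delta_j(\mu_0-1)\|_q$. Since $(\mu-\tilde\mu)\circ X=\tilde\mu\circ\tilde X-\tilde\mu\circ X$, summation in $j$ gives
$$\|\mu-\tilde\mu\|_{q/2}\lesssim M(t\bar e)^{2/q}.$$

Write $(\rho-\tilde\rho)\dot w=\operatorname{div}(\dot w\otimes d)-d\cdot\nabla\dot w$. For the viscous term, use (12) with $\frac1a=\frac12-\frac2q$; the hypothesis $\frac1r+\frac2q\ge\frac12$ ensures $a\ge r$. The right side of (13) then takes the form $F+\operatorname{div}G$, where
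$$t\|F\|_2+t^{1-1/r}\|F\|_b+t^{1/2}\|G\|_2\lesssim s(t),\qquad s:=s_0+(\bar e+M\bar e^{2/q})\,\varepsilon.\tag{15}$$

**Step 3: energy.** Testing (13) with $v$ gives
$$\tfrac12(e^2)'+\tfrac14\|\nabla v\|_2^2\lesssim(se+s^2)/t.$$
Put $y=(e^2+s^2)^{1/2}$. Since $s$ is an envelope,
$$y'+\frac{\|\nabla v\|_2^2}{4y}\le\frac{Cs}t,\qquad\text{and hence}\qquad\sup_{(0,T)}y+\int_0^T\frac{\|\nabla v\|_2^2}{y}\,dt\lesssim[s].\tag{16}$$
Because $q\ge4$, we have $M\bar e^{2/q}\le1+\bar e+M^2$. For $[\varepsilon]$ small, we can therefore absorb $\bar e$ and obtain
$$[s]\lesssim\gamma^{-p}M+M^2\lesssim M^{N_0}.$$
Thus $v$ is bounded by $C[s]$ in $L^\infty L^2\cap L^2\dot H^1$. By the Gagliardo–Nirenberg inequality, the same holds in $L^{1/\theta}L^r$. Together with (12), this proves the first bound in (11), for a suitable $U=CM^{N_0}\ge1+[s]$.

**Step 4: summability over time scales.** We claim that
$$\mathsf E:=\int_0^Ty\,\frac{dt}t\lesssim U^3.\tag{17}$$
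The integral is finite, because $v$ vanishes near $t=0$.

Let $\ell(t)$ be the $L^2$ norm of the part of $\mathbb P(\rho v)(t)$ with frequencies $|\xi|\le t^{-1/2}$. Splitting $e^2=\langle\mathbb P(\rho v),v\rangle$ at this frequency gives
$$e\lesssim\ell+t^{1/2}\|\nabla v\|_2 .$$
By (13),
$$\partial_t\mathbb P(\rho v)=\mathbb PF+\mathbb P\operatorname{div}(G+\mu Sv-\rho v\otimes u).$$
Bernstein's inequality therefore yields
$$\ell(t)\lesssim t^{-1/r}\int_0^t\|F\|_b+t^{-1/2}\int_0^t\big(\|G\|_2+\|\nabla v\|_2+\|v\otimes u\|_2\big).$$
Integrate against $dt/t$, and use Fubini's theorem and (15):
$$\mathsf E\lesssim[s]+\int_0^Tt^{-1/2}\big(\|\nabla v\|_2+\|v\otimes u\|_2\big)dt.$$
By Cauchy–Schwarz and (16), the term with $\nabla v$ is $\lesssim(\mathsf E[s])^{1/2}$.

For the other term, Gagliardo–Nirenberg gives $\|v\otimes u\|_2\lesssim\|u\|_r\,y^{1-2/r}\|\nabla v\|_2^{2/r}$. Hence
$$t^{-1/2}\|v\otimes u\|_2\lesssim\Big(\frac yt\Big)^{1/2}\Big(\frac{\|\nabla v\|_2^2}y\Big)^{1/r}\|u\|_r\,y^\theta .$$
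Since $\frac12+\frac1r+\theta=1$, Hölder's inequality and (16) bound its integral by $CU(\mathsf E[s])^{1/2}$. So $\mathsf E\lesssim[s]+U(\mathsf E[s])^{1/2}$, which proves (17). Now let $T\uparrow T^*$.

**Step 5: conclusion.** Since $s\le y$, the differential inequality in (16) gives
$$\sup_{I_j}y+\|\nabla v\|_{L^2(I_j;L^2)}\lesssim\int_{2^{j-1}}^{2^j}y\,\frac{dt}t .$$
By Gagliardo–Nirenberg, the left side controls $\|v\|_{L^{1/\theta_0}(I_j;L^{r_0})}$. By (12), and because $\frac1{r_0}-\frac1r=\theta-\theta_0<\frac12$,
$$A_j^{1/r_0-1/r}\|w\|_{L^{1/\theta_0}(I_j;L^r)}\lesssim U\varepsilon(2^j).$$
Summing over $j$ gives $\sum h_j\lesssim\mathsf E+U[\varepsilon]\lesssim U^3$. ∎

## 7. Proof of Theorem 1

Whenever (11) holds, Lemma 10 gives
$$V(T^*)+\mathsf V((0,T^*))\le C\sum_j(h_j+h_j^{1/\theta_0})\le C_1M^N,\qquad N=3N_0/\theta_0.\tag{18}$$
The constant $C_1$ does not depend on $R$, and we may assume $C_1\ge k$. Choose $R=2C_1M^N$. Condition (2), with $c=\eta/(2C_1)^2$, is then exactly the assumption used to obtain (5).

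Moreover, (11) forces $T^*=\infty$. Otherwise, apply Lemma 10 with $2^{j+1}<T^*\le2^{j+2}$ to extend the solution beyond $T^*$. Since $V(T^*)\le R/2$, this contradicts the definition of $T^*$.

By Proposition 11, this proves the theorem for $m_0\in\mathcal S_0$.

For general $m_0$, choose $m_0^n\in\mathcal S_0$ converging to $m_0$ in $B_p$, with norms at most $M$. The corresponding solutions $z^n$ are global and satisfy (11). Let $z$ be the solution for $m_0$ on $(0,T^*)$, in the class $Z=L^r$.

By (8) and Proposition 9(i)–(ii), $z^n\to z$ in $\mathcal U$ on $(0,T)$ for every $T<T^*$. The norms in (11) are invariant under relabeling. Fatou's lemma therefore gives (11) for $u$. Hence $T^*=\infty$ and (18) holds, which implies (3). Uniqueness is Proposition 9(i). ∎

## 8. Proof of Corollary 2

We use three results of Xu, Li and Zhai [18, Theorem 1.1, Propositions 3.1 and 2.1]. In the first two, $1<p<4$ and $a=1/\rho-1\in Y_p$ satisfies $\inf(1+a)>0$.

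- **(X1)** Data in $Y_p\times B_p$ have a unique local solution with $a\in C_tY_p$, $u\in (C_t\cap\widetilde L_t^\infty)B_p$ and $\nabla^2u,\nabla P\in L^1_tB_p$.
- **(X2)** If $\nabla P,F\in B_p$ and $\operatorname{div}((1+a)\nabla P)=\operatorname{div}F$, then $\|\nabla P\|_{B_p}\le C(1+\|a\|_{Y_p})^2\|F\|_{B_p}$.
- **(X3)** If $\frac1{q_1}-\frac1{p_1}\le\frac12$, a function $f$ transported by $u$ satisfies $\|f\|_{\widetilde L^\infty Y_{q_1}}\le\|f_0\|_{Y_{q_1}}\exp(C\|\nabla u\|_{L^1Y_{p_1}})$.

The standard composition and product laws give
$$\|\rho_0-1\|_{Y_q}+\|\mu(\rho_0)-1\|_{Y_q}\lesssim\|a_0\|_{Y_q},\qquad\|\rho_0u_0\|_{B_p}\lesssim\|u_0\|_{B_p}.$$
Apply Theorem 1(b) with $\Lambda=2$, $\sigma=1$, $\max(p,2)<r<4$ and $N'=2N$. Here $k=4$. By (18), we obtain a global solution with
$$\nabla u\in L^1(\mathbb R_+;Y_4),\qquad u\in L^2(\mathbb R_+;L^\infty).\tag{19}$$

**Identification.** Consider the maximal solution given by (X1), on $[0,T^\sharp)$. By (4), on compact time intervals its Lagrangian velocity $z$ and $\pi=\nabla(P\circ X)$ satisfy $\partial_tz,D^2z,\pi\in L^1B_r$.

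Superposing the impulses in (8) gives $L^1B_r\subset\mathcal F$, so $\pi\in\mathbb Q\mathcal F$. Applying (A4) to each dyadic block gives $\|e^{t\Delta}m\|_{\mathcal U}\lesssim\|m\|_{B_r}$, so $z\in\mathcal U$ by Duhamel's formula. The solution thus belongs to the class of Definition 8. It coincides with ours and satisfies (19).

**Propagation of regularity.** Assume first that $p\ge\frac43$. By (X3) and (19), $a$, $\rho-1$ and $\mu-1$ are bounded in $Y_p$, uniformly in time. Below, $C'$ denotes constants that may depend on these bounds.

With $\dot u=\partial_tu+u\cdot\nabla u$, write
$$\partial_tu-\Delta u+\nabla P=-u\cdot\nabla u-(\rho-1)\dot u+\operatorname{div}((\mu-1)Su).$$
Bony's decomposition, using $\frac1p+\frac1r>\frac12$, gives
$$\|(\rho-1)\dot u\|_{B_p}\le C\|\rho_0-1\|_\infty\|\dot u\|_{B_p}+C'\|\dot u\|_{B_r},$$
$$\|(\mu-1)Su\|_{Y_p}\le C\|\mu_0-1\|_\infty\|\nabla u\|_{Y_p}+C'\|\nabla u\|_\infty .$$
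Apply (X2), with exponent $r$, to
$$\operatorname{div}(\rho^{-1}\nabla P)=\operatorname{div}\big(\rho^{-1}\operatorname{div}(\mu Su)-u\cdot\nabla u\big).$$
This gives $\|\dot u\|_{B_r}\le C'(\|\nabla u\|_{Y_r}+\|u\cdot\nabla u\|_{B_p})$. For every $\epsilon>0$, interpolation yields
$$\|\nabla u\|_{Y_r}\le\epsilon\|\nabla u\|_{Y_p}+C_\epsilon\|\nabla u\|_{Y_4},$$
$$\|u\cdot\nabla u\|_{B_p}\le C\|u\|_\infty\|u\|_{Y_p}\le\epsilon\|\nabla u\|_{Y_p}+C_\epsilon\|u\|_\infty^2\|u\|_{B_p}.$$

Let $W(t)=\|u\|_{\widetilde L^\infty_tB_p}+\|(\partial_tu,\nabla^2u,\nabla P)\|_{L^1_tB_p}$. Use the maximal $L^1$ estimate for the constant-coefficient Stokes system, together with the smallness of $\|\rho_0-1\|_\infty$, $\|\mu_0-1\|_\infty$ and $\epsilon$. We obtain
$$W(t)\le C\|u_0\|_{B_p}+C'\int_0^t\big(\|\nabla u\|_{Y_4}+\|u\|^2_\infty W\big)\,dt' .$$
By (19) and Gronwall's lemma, $W$ is bounded on $[0,T^\sharp)$. If $T^\sharp$ were finite, $(a,u)$ would converge in $Y_p\times B_p$ at $T^\sharp$, and (X1) would extend the solution. Hence $T^\sharp=\infty$ and $W(\infty)<\infty$.

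If $p<\frac43$, first apply the result with exponent $2$ to get $\nabla u\in L^1(\mathbb R_+;Y_2)$. Then (X3) bounds the coefficients in $Y_p$, and the same argument applies.

Finally, (X3) with $(q_1,p_1)=(q,p)$ gives $a\in\widetilde L^\infty(\mathbb R_+;Y_q)$. Continuity in time follows because each dyadic block is continuous. Uniqueness is given by (X1). ∎
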